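# Reduction of derived Hochschild cohomology without finite type or finite flat dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov, Iyengar, Lipman and Nayak proved a reduction formula for the derived Hochschild cohomology of algebras essentially of finite type and of finite flat dimension. We remove the flat dimension hypothesis on the algebra. After completing along the diagonal, we also replace finite type by finite generation of the first two homology modules of the cotangent complex. The formula globalizes without flatness, separatedness or boundedness assumptions. For algebras of finite flat dimension we prove that the remaining hypothesis on the coefficients is necessary.

**Conventions.** Rings are commutative and gradings are homological. Tensor products, direct and inverse images, and fibre products are derived. A derived ring is a connective $E_\infty$-ring. We write $\mathsf D(-)$ for the unbounded derived category of modules, or of quasi-coherent complexes, and $\mathbb L$ for the cotangent complex. "Eft" means essentially of finite type.

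## 1. Introduction

### 1.1. Previous results

Let $\sigma\colon K\to S$ be a homomorphism of noetherian rings, and put $S^e=S\otimes_KS$. Let $\mathsf P(\sigma)\subset\mathsf D(S)$ consist of the complexes with finitely generated total homology and finite flat dimension over $K$.

Theorem 1 of [AILN] says that if $\sigma$ is eft and $\operatorname{fd}_KS<\infty$, then
$$\operatorname{RHom}_{S^e}(S,M\otimes_KN)\simeq\operatorname{RHom}_S(\operatorname{RHom}_S(M,D^\sigma),N)\tag{1}$$
for $M\in\mathsf P(\sigma)$ and $N\in\mathsf D(S)$. Here $D^\sigma$ is the relative dualizing complex. Theorem 2 of [AILN] is a version for flat separated eft maps of schemes and homologically bounded above $N$. The authors note that neither theorem implies the other, and suggest that stronger global results exist.

The best later results that I know are the following.

- Iyengar, Lipman and Neeman [ILN] and Neeman [Ne2] developed the global flat case. In [ILN] it is conjectured that the natural home of the reduction theorems is derived algebraic geometry.
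- Shaul [Sh1] proved (1) for eft DG algebras of finite flat dimension over a Gorenstein ring. In [Sh2] he compared Hochschild cohomology with its adic completion.
- Jiang [Ji] proved global formulas, including the case $M=\mathcal O_X$, for separated maps of noetherian spectral schemes that are almost of finite presentation and of finite Tor-amplitude.
- Bhatt, Blickle, Schwede and Tucker [BBST] went beyond finite type when $K=\mathbb F_p$ and $S$ is $F$-finite. They completed $S^e$ along the diagonal and showed that a dualizing complex is the unit for the completed left side of (1), on cohomologically bounded below coherent complexes. They deduced that noetherian $F$-finite schemes have canonical dualizing complexes.

### 1.2. Results for rings

Call a homomorphism $K\to S$ of noetherian rings **differentially finite** if the $S$-modules $H_0(\mathbb L_{S/K})=\Omega_{S/K}$ and $H_1(\mathbb L_{S/K})$ are finitely generated. By the Jacobi–Zariski sequence this class is closed under composition. It contains:

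- all eft maps;
- all ind-étale maps of noetherian rings, such as strict henselizations;
- all maps between noetherian $F$-finite $\mathbb F_p$-algebras (Example 6.1).

To include complete rings we work in the following setting.

> $(*)$ $\sigma\colon K\to S$ is a map of noetherian rings, $S$ is complete with respect to an ideal $\mathfrak a$, and $K\to\bar S=S/\mathfrak a$ is differentially finite.

The basic case is $\mathfrak a=0$. Other cases are $K\to K[[x_1,\dots,x_n]]$, and $\mathbb Z\to S$ with $S$ noetherian and $p$-complete and $S/p$ $F$-finite.

Let $A\to\bar S$ be a map of derived rings. Call $Z\in\mathsf D(A)$ **null** if $\bar S\otimes_AZ=0$. Call $E\in \mathsf D(A)$ **complete** if $\operatorname{RHom}_A(Z,E)=0$ for all null $Z$. Bousfield localization gives a functorial map $E\to\Lambda_AE$ with complete target and null cone, and these properties characterize it.

For $A=S$ this is derived $\mathfrak a$-adic completion [DG], written $\widehat N$. Thus $\widehat N=N$ if $\mathfrak a=0$, or if all homology modules of $N$ are finitely generated. Define
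$$M\star N=\operatorname{RHom}_{S^e}\big(S,\Lambda_{S^e}(M\otimes_KN)\big)\in\mathsf D(S).$$

**Theorem A.** *In the setting $(*)$ there is a complex $D^\sigma\in\mathsf D(S)$, constructed in §2, with the following properties.*

1. *The functor $\operatorname{RHom}_S(-,D^\sigma)$ is a duality on $\mathsf P(\sigma)$. Naturally in $M\in\mathsf P(\sigma)$ and $N\in\mathsf D(S)$,*
$$M\star N\simeq\operatorname{RHom}_S(\operatorname{RHom}_S(M,D^\sigma),\widehat N).$$
2. *If $\mathfrak a=0$ and $\sigma$ is eft, then $D^\sigma$ is the complex of [AILN], and $\operatorname{RHom}_{S^e}(S,M\otimes_KN)\to M\star N$ is an isomorphism for such $M,N$. So (1) holds with no hypothesis on $\operatorname{fd}_KS$.*
3. *Suppose $\mathfrak a=0$ and $\operatorname{fd}_KS<\infty$, and let $M\in\mathsf D(S)$ be arbitrary. Then $M\star-$ is isomorphic to $\operatorname{RHom}_S(C,-)$ for some $C$ if and only if $M\in\mathsf P(\sigma)$.*

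Outside the eft case the completion cannot in general be omitted (Example 6.2).

### 1.3. Results for schemes

A map $f\colon X\to Y$ of noetherian schemes is differentially finite if $H_0(\mathbb L_{X/Y})$ and $H_1(\mathbb L_{X/Y})$ are coherent. Call an affine open of $X$ **small** if it maps into an affine open of $Y$, and write $\sigma$ for the resulting ring map. Let $\mathsf P(f)$ consist of the complexes that restrict into $\mathsf P(\sigma)$ on small affines. These are the $f$-perfect complexes.

Let $X'=X\times_YX$ be the derived fibre product, with projections $\pi_1,\pi_2$ and diagonal $\delta$. Put $M\boxtimes N=\pi_1^*M\otimes\pi_2^*N$. Let $\Lambda$ be the Bousfield localization of $\mathsf D(X')$ that kills $\ker\delta^*$, and let $\delta^\times$ be right adjoint to $\delta_*$. Define
$$M\star N=\delta^\times\Lambda(M\boxtimes N).$$
Write $\mathcal Hom$ for the internal Hom of $\mathsf D(X)$. It is the usual derived sheaf Hom when the first argument is bounded coherent and the second is homologically bounded above.

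**Theorem B.** *Let $f\colon X\to Y$ be a differentially finite map of noetherian schemes.*

1. *There is a duality $M\mapsto M^\dagger$ on $\mathsf P(f)$, given on small affines by $\operatorname{RHom}_S(-,D^\sigma)$, such that naturally in $M\in\mathsf P(f)$ and $N\in\mathsf D(X)$,*
$$M\star N\simeq\mathcal Hom(M^\dagger,N).$$
2. *If $f$ has finite flat dimension, then $\omega_f=\mathcal O_X^\dagger$ satisfies $\omega_f\star N\simeq N$ for all $N$. This determines $\omega_f$ up to isomorphism, and $M^\dagger\simeq\mathcal Hom(M,\omega_f)$.*
3. *If $f$ is separated and eft, of any flat dimension, then naturally in $M\in\mathsf P(f)$ and $N\in\mathsf D(X)$,*
$$\delta^\times(M\boxtimes N)\simeq\mathcal Hom\big(\mathcal Hom(M,f^!\mathcal O_Y),N\big).$$

Part 3 contains both main theorems of [AILN].

**Corollary C.** *Let $K$ be a regular ring of finite Krull dimension whose residue fields at all primes are perfect, for example $\mathbb Z$ or a perfect field.*

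1. *In the setting $(*)$, $S$ is a quotient of a regular ring of finite Krull dimension, and $D^\sigma$ is a dualizing complex. It is the unique complete complex with $D^\sigma\star N\simeq\widehat N$ for all $N$.*
2. *Every noetherian scheme differentially finite over $K$ has a canonical dualizing complex, namely the unit for $\star$.*

For $K=\mathbb F_p$ this includes the existence theorem of [BBST]. For $K=\mathbb Z$ it gives a mixed characteristic analogue. I do not generalize the associativity and pseudofunctoriality results of [BBST], and I do not treat DG algebras $S$.

**Sources of ideas.** Completing along the diagonal is the idea of [BBST], although our completion is defined differently. The ring $Q$ of §2 is a characteristic-free analogue of Gabber's construction [Ga, Remark 13.6], built as a universal thickening in the style of Fontaine. The Koszul and adjunction steps in §3 follow [AILN]. The duals in §4 are modelled on dualizability for cohomological correspondences [LZ].

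## 2. Charts

Assume $(*)$. A **chart** is a factorization of $\sigma$,
$$K\to P=K[x_1,\dots,x_n]\to Q\twoheadrightarrow S,$$
in which $Q$ is noetherian and flat over $P$, and $\mathbb L_{Q/P}\otimes_Q\bar S=0$. We write $J=\ker(Q\to\bar S)$. If $\sigma$ is eft, one can take $Q$ to be a localization of $P$.

**Theorem 2.1.** *A chart exists, with $Q$ complete for the $J$-adic topology.*

*Proof.* Choose $s_1,\dots,s_n\in S$ that include generators of $\mathfrak a$ and whose differentials generate $\Omega_{\bar S/K}$. Map $x_i$ to $s_i$. Then $\Omega_{\bar S/P}=0$. The exact sequence
$$H_1(\mathbb L_{\bar S/K})\to H_1(\mathbb L_{\bar S/P})\to\bar S^n$$
shows that $H_1(\mathbb L_{\bar S/P})$ is finitely generated.

*Construction of $Q$.* Write $\bar S=G/\mathfrak b$, where $G=P[T_\alpha]$ is a polynomial ring in possibly infinitely many variables. With $\Omega=\Omega_{G/P}$, there is an exact sequence
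$$0\to H_1(\mathbb L_{\bar S/P})\to\mathfrak b/\mathfrak b^2\xrightarrow{d}\Omega/\mathfrak b\Omega\to0.$$
Split it by choosing $f_\alpha\in\mathfrak b$ with $df_\alpha\equiv dT_\alpha$ modulo $\mathfrak b\Omega$. Put
$$Q_m=G/(\mathfrak b^m+(f_\alpha)_\alpha),\qquad Q=\varprojlim Q_m.$$
Then $Q_1=\bar S$ is noetherian, and $\ker(Q_2\to Q_1)\cong H_1(\mathbb L_{\bar S/P})$ is finitely generated. By [EGA, $0_{\rm I}$, 7.2.7–7.2.8], $Q$ is noetherian and $J$-adically complete, and $Q/J^m=Q_m$.

*Lifting property.* Let $\mathfrak n$ be a nilpotent ideal of a $P$-algebra $T$. We claim that every $P$-algebra map $Q\to T/\mathfrak n$ killing some $J^m$ lifts uniquely to $T$.

We may assume $\mathfrak n^2=0$. Any lift kills a power of $J$. So lifts correspond to those lifts of $G\to T/\mathfrak n$ that kill every $f_\alpha$.

The lifts $\varphi\colon G\to T$ form a nonempty torsor under $\operatorname{Hom}_G(\Omega/\mathfrak b^m\Omega,\mathfrak n)$. An element $\theta$ of this group changes $\varphi(f_\alpha)\in\mathfrak n$ by $\theta(df_\alpha)$. The $df_\alpha$ form a basis of $\Omega/\mathfrak b^m\Omega$, because the endomorphism $dT_\alpha\mapsto df_\alpha$ is unipotent. Hence exactly one lift kills all the $f_\alpha$, proving the claim.

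*The surjection onto $S$.* Lifting to each $S/\mathfrak a^m$ gives a $P$-algebra map $Q\to S$. By the choice of the $s_i$ we have $JS=\mathfrak a$. Since $Q\to S/JS$ is onto and both rings are complete, $Q\to S$ is onto.

*Flatness.* Let $\mathfrak q\supseteq J$ be a prime of $Q$, lying over $\mathfrak p\subset P$. Put
$$k=k(\mathfrak p),\qquad \ell=k(\mathfrak q),\qquad F=Q_{\mathfrak q}/\mathfrak pQ_{\mathfrak q}.\tag{2}$$
By the lifting property, $P_{\mathfrak p}\to Q_{\mathfrak q}$ is formally smooth for the maximal-adic topologies. A formally smooth local map of noetherian local rings is flat with geometrically regular closed fibre [EGA, $0_{\rm IV}$, 19.7.1 and 22.5.8]. Every maximal ideal of $Q$ contains $J$, so $Q$ is flat over $P$.

*The cotangent complex.* Since $F$ is geometrically regular over $k$, Popescu's theorem [St, Tag 07GC] makes it a filtered colimit of smooth $k$-algebras. So $\mathbb L_{F/k}$ is the flat module $\Omega_{F/k}$. Uniqueness of lifts to the dual numbers $\ell[\varepsilon]$ gives $\Omega_{F/k}\otimes_F\ell=0$. By flat base change,
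$$\mathbb L_{Q/P}\otimes_Q\ell\simeq\mathbb L_{F/k}\otimes_F\ell=0.$$
A complex over a noetherian ring vanishes if its fibres at all primes vanish [Ne1, Lemma 2.12]. Hence $\mathbb L_{Q/P}\otimes_Q\bar S=0$. ∎

**Lemma 2.2.** *For any chart:*

(a) *For every prime $\mathfrak q\supseteq J$, the ring $F$ of (2) is regular, of dimension $\dim_\ell H_1(\mathbb L_{\ell/k})$.*

(b) *A complex $M\in\mathsf D(S)$ lies in $\mathsf P(\sigma)$ if and only if it is perfect over $Q$.*

*Proof.* (a) We have $\mathbb L_{F/k}\otimes_F\ell=0$, so $\mathbb L_{\ell/F}\simeq\mathbb L_{\ell/k}$. The cotangent complex of a field extension has no homology above degree one. The vanishing of $H_2(\mathbb L_{\ell/F})$ implies that $F$ is regular [Iy, Proposition 8.12]. Its cotangent space is $H_1(\mathbb L_{\ell/F})$.

(b) "If" holds because $Q$ is noetherian and flat over $K$. Conversely, let $M\in\mathsf P(\sigma)$. Let $\mathfrak q$ be a maximal ideal of $Q$ in the support of $M$. It contains $J$, since $\mathfrak a$ lies in the Jacobson radical of $S$.

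As $P$ has a finite Koszul resolution over $P^e=P\otimes_KP$, the complex
$$M\otimes_Pk\simeq P\otimes_{P^e}(M\otimes_Kk)$$
is bounded. So is its localization $M\otimes_QF$. By (a), $M\otimes_Q\ell$ is bounded, so $M_{\mathfrak q}$ is perfect. The locus where a bounded coherent complex is perfect is open. Hence $M$ is perfect over $Q$. ∎

Define
$$D^\sigma=\Sigma^n\operatorname{RHom}_Q(S,Q).$$
By adjunction,
$$\operatorname{RHom}_S(M,D^\sigma)\simeq\Sigma^n\operatorname{RHom}_Q(M,Q).\tag{3}$$
By Lemma 2.2(b) this functor preserves $\mathsf P(\sigma)$, and its biduality map is an isomorphism there. When $Q$ is a localization of $P$, the definition of $D^\sigma$ is that of [AILN].

**Lemma 2.3.** *Up to isomorphism, $D^\sigma$ does not depend on the chart.*

*Proof.* Given $s\in S$ with lift $\tilde s\in Q$, the factorization $K\to P[y]\to Q[y]\to S$ with $y\mapsto s$ is a chart. Its last map factors through $Q[y]/(y-\tilde s)=Q$. Since $\operatorname{RHom}_{Q[y]}(Q,Q[y])\simeq\Sigma^{-1}Q$, the new chart gives the same $D^\sigma$. So it suffices to compare charts with the same map $P\to S$.

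The $J$-adic completion $\widehat Q$ is flat over $Q$, with $\widehat Q\otimes_QS=S$ and $\widehat Q\otimes_Q\bar S=\bar S$. By flat base change it is again a chart and gives the same $D^\sigma$.

Finally let $Q,Q'$ be complete charts with the same $P\to S$. Since $\mathbb L_{Q/P}\otimes_Q\bar S=0$, the map $Q\to\bar S$ lifts uniquely through successive square-zero extensions of $P$-algebras by $\bar S$-modules. So it lifts uniquely to each of $Q$, $Q'$ and $S$. The same holds for $Q'$. Hence $Q\cong Q'$, compatibly with the maps to $S$. ∎

## 3. Proof of Theorem A

Fix a chart and consider the maps of derived rings
$$A=S\otimes_KS\ \to\ A'=S\otimes_PS\ \to\ B=S\otimes_QS\ \to\ S\ \to\ \bar S.$$
Extension of scalars along these maps preserves null modules. Hence restriction of scalars preserves complete modules.

**Proposition 3.1.** *Naturally in $M,N\in\mathsf D(S)$, there is an isomorphism in $\mathsf D(S)$*
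$$M\star N\simeq\Sigma^{-n}\operatorname{RHom}_B\big(S,\Lambda_B(M\otimes_QN)\big).$$

*Proof. Step 1: from $A$ to $A'$.* We have $A'=A\otimes_{P^e}P$. The $P^e$-module $P$ is perfect, with $\operatorname{RHom}_{P^e}(P,P^e)\simeq\Sigma^{-n}P$. So for $E\in\mathsf D(A)$ there is a natural isomorphism in $\mathsf D(A')$
$$\operatorname{RHom}_A(A',E)\simeq\Sigma^{-n}A'\otimes_AE.\tag{4}$$

We claim that a null $A'$-module $Z$ is null over $A$. Indeed,
$$\bar S\otimes_AZ=(\bar S\otimes_AA')\otimes_{A'}Z.$$
The $A'$-module $\bar S\otimes_AA'$ is bounded. Since $H_0A\to H_0A'$ is onto, $H_0A'$ acts on its homology through $\bar S$. So it is a finite extension of shifts of $\bar S$-modules, and each of these is killed by $-\otimes_{A'}Z$.

By adjunction, $\operatorname{RHom}_A(A',-)$ therefore preserves complete modules. By (4) it also preserves null modules. Thus $A'\otimes_A\Lambda_AE\simeq\Lambda_{A'}(A'\otimes_AE)$. Applying $\operatorname{RHom}_{A'}(S,-)$ to (4), with $\Lambda_A(M\otimes_KN)$ in place of $E$, gives
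$$M\star N\simeq\Sigma^{-n}\operatorname{RHom}_{A'}\big(S,\Lambda_{A'}(M\otimes_PN)\big).\tag{5}$$

*Step 2: the unit $\bar S\to\bar S\otimes_{A'}B$ is an isomorphism.* Since $B=A'\otimes_{Q\otimes_PQ}Q$, we have
$$\bar S\otimes_{A'}B\simeq\bar S\otimes_Q\operatorname{HH}(Q/P),\qquad\text{where }\operatorname{HH}(Q/P)=Q\otimes_{Q\otimes_PQ}Q.$$
The Hochschild–Kostant–Rosenberg filtration [BMS, §2.2] is a descending filtration of the $Q$-module $\operatorname{HH}(Q/P)$. Its term $\operatorname{Fil}^i$ has homology in degrees $\ge i$, and $\operatorname{gr}^i=\Sigma^i\bigwedge^i\mathbb L_{Q/P}$.

Derived exterior powers commute with base change, so $\bar S\otimes_Q\operatorname{gr}^i=0$ for $i>0$. Hence $\bar S\otimes_Q\operatorname{Fil}^1\simeq\bar S\otimes_Q\operatorname{Fil}^i$ for all $i\ge1$, and this complex must vanish. This proves Step 2.

*Step 3: from $A'$ to $B$.* By Step 2, the multiplication map $\bar S\otimes_{A'}B\to\bar S$ is an isomorphism of $B$-algebras. Consequently:

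- a $B$-module is null over $B$ if and only if it is null over $A'$;
- for $E\in\mathsf D(A')$, the map $E\to B\otimes_{A'}E$ has null cone.

It follows that $\Lambda_{A'}E\simeq\Lambda_B(B\otimes_{A'}E)$. In particular, $\Lambda_{A'}(M\otimes_PN)\simeq\Lambda_B(M\otimes_QN)$.

The map $B\otimes_{A'}S\to S$ is a retraction of $S\to B\otimes_{A'}S$, so it also has null cone. Hence for complete $V\in\mathsf D(B)$ the $S$-linear restriction map
$$\operatorname{RHom}_B(S,V)\to\operatorname{RHom}_{A'}(S,V)=\operatorname{RHom}_B(B\otimes_{A'}S,V)$$
is an isomorphism. Combine this with (5). ∎

**Proposition 3.2.** *Let $M\in\mathsf P(\sigma)$, and put $M^*=\operatorname{RHom}_Q(M,Q)\in\mathsf D(S)$. Naturally in $M$ and $N\in\mathsf D(S)$,*
$$\Lambda_B(M\otimes_QN)\simeq M\otimes_Q\widehat N,\qquad \operatorname{RHom}_B(S,M\otimes_Q\widehat N)\simeq\operatorname{RHom}_S(M^*,\widehat N).$$

*Proof.* Regard $B$-modules as $S$-modules through the second factor. Put $W=M^*\otimes_QS\in\mathsf D(B)$. Evaluation gives an $S$-linear map
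$$(M\otimes_Q\widehat N)\otimes_BW\simeq(M\otimes_SM^*)\otimes_Q\widehat N\to\widehat N.$$
Its adjoint is a $B$-linear map
$$M\otimes_Q\widehat N\to\operatorname{RHom}_S(W,\widehat N)=\operatorname{RHom}_Q(M^*,\widehat N).$$
This is an isomorphism because $M$ is perfect over $Q$. Hence for all $Z\in\mathsf D(B)$,
$$\operatorname{RHom}_B(Z,M\otimes_Q\widehat N)\simeq\operatorname{RHom}_S(Z\otimes_BW,\widehat N).\tag{6}$$
If $Z$ is restricted from $\mathsf D(S)$, then $Z\otimes_BW\simeq Z\otimes_SM^*$. Yoneda's lemma in $\mathsf D(S)$ now gives the second isomorphism.

Since $M^*$ is perfect over $Q$, the $B$-module $W$ is bounded. As $H_0B=S$, it is a finite extension of shifts of $S$-modules $H$. If $Z$ is null, then each
$$Z\otimes_BH=(Z\otimes_BS)\otimes_SH$$
is null over $S$. So $Z\otimes_BW$ is null over $S$, and (6) vanishes. Thus $M\otimes_Q\widehat N$ is complete.

Finally, $\bar S\otimes_B(M\otimes_QN)\simeq\bar S\otimes_SM\otimes_SN$ naturally in $N$. Therefore $M\otimes_QN\to M\otimes_Q\widehat N$ has null cone. ∎

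**Proof of Theorem A.** Part 1 follows from Propositions 3.1 and 3.2 and from (3).

For part 2, take $Q$ to be a localization of $P$, so that $A'=B$. Put $E=M\otimes_KN$. By (4), the map in question is obtained by applying $\Sigma^{-n}\operatorname{RHom}_B(S,-)$ to $B\otimes_AE\to B\otimes_A\Lambda_AE$. By Step 1 of Proposition 3.1, this last map is the completion map of $M\otimes_QN$. It is an isomorphism by Proposition 3.2.

In part 3, "if" follows from part 1. For the converse, note that $S$ is perfect over $Q$, so $B$ is bounded. Thus $B$ is a finite extension of shifts of $S$-modules. It follows that both $S\otimes_B-$ and $\operatorname{RHom}_B(S,-)$ detect zero objects. In particular $\Lambda_B$ is the identity.

Suppose $M\star-\simeq\operatorname{RHom}_S(C,-)$. This functor preserves products. By Proposition 3.1 and the previous paragraph, so does
$$N\mapsto M\otimes_QN=(M\otimes_QS)\otimes_SN.$$
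This functor is then corepresentable, and the corepresenting object is compact because the functor also preserves sums. Evaluating at $S$ shows that $M\otimes_QS$ is perfect over $S$, hence over $Q$.

The perfect $Q$-complexes $E$ for which $M\otimes_QE$ is perfect thus form a thick subcategory containing $S$. By the Hopkins–Neeman theorem [Ne1], it contains every perfect complex supported on $\operatorname{Spec}S$. Take $E$ to be the Koszul complex on generators of $\ker(Q\to S)$. Then $M$ is a direct summand of $M\otimes_QE$. So $M$ is perfect over $Q$, and Lemma 2.2(b) applies. ∎

## 4. Proof of Theorem B, parts 1 and 2

All derived schemes below are quasi-compact and quasi-separated. For maps between them, direct image preserves sums and satisfies base change and the projection formula [Lu].

Let $\mathcal C_X=\mathsf D(X')/\ker\delta^*$. The tensor product descends to this quotient, and
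$$\operatorname{Hom}(T,M\star N)=\operatorname{Hom}_{\mathcal C_X}(\delta_*T,M\boxtimes N).$$
Let $\eta\colon\delta_*\mathcal O_X\to M\boxtimes C$ be a morphism in $\mathcal C_X$. Tensoring $\eta$ with $\pi_2^*T$ defines natural maps
$$\operatorname{Hom}(T\otimes C,N)\to\operatorname{Hom}_{\mathcal C_X}(\delta_*T,M\boxtimes N).\tag{7}$$
Call $(C,\eta)$ a **dual** of $M$ if (7) is bijective for all $T,N\in\mathsf D(X)$. By Yoneda's lemma, a dual is unique up to unique isomorphism and is contravariantly functorial in $M$. It gives a natural isomorphism $M\star N\simeq\mathcal Hom(C,N)$.

**Lemma 4.1.** *Let $j\colon U\to X$ be an open immersion. For $T,M\in\mathsf D(X)$ and $N_0\in\mathsf D(U)$, restriction gives a bijection*
$$\operatorname{Hom}_{\mathcal C_X}(\delta_*T,M\boxtimes j_*N_0)\to\operatorname{Hom}_{\mathcal C_U}(\delta_*j^*T,j^*M\boxtimes N_0).$$
*Duals restrict to duals on open subsets. A pair $(C,\eta)$ that restricts to a dual on each member of a finite open cover is a dual.*

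*Proof.* Put $j'=j\times j$. The base change of $j'$ along $\delta$ is $j$. So $j'^*$ and $j'_*$ both preserve the kernels of $\delta^*$, and they induce an adjunction between $\mathcal C_X$ and $\mathcal C_U$.

For $E=M\boxtimes j_*N_0$, the functor $\delta^*$ takes the unit $E\to j'_*j'^*E$ to the projection isomorphism $M\otimes j_*N_0\to j_*(j^*M\otimes N_0)$. So the unit is invertible in $\mathcal C_X$. This gives the bijection.

Since $j^*$ is essentially surjective, it follows that $(C,\eta)|_U$ is a dual exactly when (7) is bijective for all $T$ and all $N\in j_*\mathsf D(U)$. For a finite open cover, these subcategories generate $\mathsf D(X)$ as a triangulated category, by Mayer–Vietoris. Both remaining assertions follow. ∎

**Lemma 4.2.** *Every $M\in\mathsf P(f)$ has a dual $(M^\dagger,\eta_M)$. On small affines, $M^\dagger\simeq\operatorname{RHom}_S(M,D^\sigma)$ naturally in $M$.*

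*Proof.* On a small affine, put $C=\operatorname{RHom}_S(M,D^\sigma)$. Theorem A and Yoneda's lemma give an $\eta$ for which (7) is bijective when $T$ is a shift of $S$. Both sides of (7) are cohomological in $T$ and turn sums into products. So (7) is bijective for all $T$.

By induction on the size of a cover by small affines, it remains to glue duals $(C_U,\eta_U)$ and $(C_V,\eta_V)$ when $X=U\cup V$. Put $W=U\cap V$. By Lemma 4.1 and uniqueness, there is an isomorphism $C_U|_W\simeq C_V|_W$ matching the restrictions of $\eta_U$ and $\eta_V$. Glue along it to obtain $C\in\mathsf D(X)$, with its Mayer–Vietoris triangle
$$C\to j_{U*}C_U\oplus j_{V*}C_V\to j_{W*}(C|_W).$$
Apply $\operatorname{Hom}_{\mathcal C_X}(\delta_*\mathcal O_X,M\boxtimes-)$. By Lemma 4.1, $(\eta_U,\eta_V)$ is an element of the middle group that maps to zero. Lift it to $\eta$ in the first group. By Lemma 4.1 again, $(C,\eta)$ is a dual. ∎

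**Proof of part 1.** By Lemma 4.2, $M^\dagger\in\mathsf P(f)$ and $M\star N\simeq\mathcal Hom(M^\dagger,N)$. It remains to prove biduality.

Exchanging the factors of $X'$ gives $M\star N\simeq N\star M$. So for $M,N\in\mathsf P(f)$ there are natural bijections
$$\operatorname{Hom}(M^\dagger,N)\cong\operatorname{Hom}(N^\dagger,M).$$
These form an adjunction between $\mathsf P(f)^{\rm op}$ and $\mathsf P(f)$. Its counit $M^{\dagger\dagger}\to M$ corresponds under (7) to the transpose of $\eta_M$, so it commutes with restriction to opens. On a small affine, $\dagger$ is an equivalence by Theorem A, so the counit is invertible there. Hence it is invertible on $X$. ∎

**Proof of part 2.** Now $\mathcal O_X\in\mathsf P(f)$ and $\omega_f^\dagger\simeq\mathcal O_X$. Hence $\omega_f\star N\simeq N$. If $\omega'$ has the same property, then $\omega'\simeq\omega_f\star\omega'\simeq\omega_f$. Finally,
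$$M^\dagger\simeq\omega_f\star M^\dagger\simeq M^\dagger\star\omega_f\simeq\mathcal Hom(M,\omega_f).\qquad∎$$

## 5. Proof of Theorem B, part 3

Assume that $f$ is separated and eft. We first remove the completion and then identify $M^\dagger$.

**Lemma 5.1 (excision).** *Let $v\colon V\to Z$ be a flat monomorphism of derived schemes whose underlying schemes are noetherian. Let $E\in\mathsf D(Z)$ be supported on a closed subset $\Delta\subset v(V)$. Then $\operatorname{Hom}(E,F)\to\operatorname{Hom}(v^*E,v^*F)$ is bijective for all $F$.*

*Proof.* Let $G$ be the fibre of $F\to v_*v^*F$. By base change $v^*G=0$, so the stalks of $G$ vanish along $\Delta$. Hence the local cohomology $\Gamma_\Delta G=\Gamma_\Delta\mathcal O_Z\otimes G$ has no nonzero stalk. Thus $\operatorname{RHom}(E,G)=\operatorname{RHom}(E,\Gamma_\Delta G)=0$. ∎

**Lemma 5.2.** *For $M\in\mathsf P(f)$ and all $N$, the map $\delta^\times(M\boxtimes N)\to M\star N$ is an isomorphism.*

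*Proof.* By Mayer–Vietoris we may take $N=j_*N_0$, where $j\colon U\to X$ is a small affine whose ring map is eft. Then $M\boxtimes N=(1\times j)_*(M\boxtimes N_0)$. The graph of $j$ is closed in $X\times_YU$ and lies in $U'=U\times_YU$. Adjunction and Lemma 5.1 give, for every $T$,
$$\operatorname{Hom}_{\mathsf D(X')}(\delta_*T,M\boxtimes N)\cong\operatorname{Hom}_{\mathsf D(U')}(\delta_*j^*T,j^*M\boxtimes N_0).$$
Together with Lemma 4.1, this reduces the claim to Theorem A(2). ∎

So $\eta_M$ lifts uniquely to $\mathsf D(X')$, and (7) remains bijective with $\mathsf D(X')$ in place of $\mathcal C_X$. We use duals in this sense from now on. The next proposition completes the proof of Theorem B.

**Proposition 5.3.** *Naturally in $M\in\mathsf P(f)$, there is an isomorphism $\mathcal Hom(M,f^!\mathcal O_Y)\simeq M^\dagger$.*

*Proof.* By Nayak [Na], $f=pu$, where $p\colon\bar X\to Y$ is proper and $u$ is a localizing immersion, hence a flat monomorphism. Put $\bar\omega=p^!\mathcal O_Y$, with trace $p_*\bar\omega\to\mathcal O_Y$. Then $\omega:=f^!\mathcal O_Y=u^*\bar\omega$. Put $L=\mathcal Hom(M,\omega)$ and $C=M^\dagger$. The complex $L$ is bounded coherent [AILN, Remark 6.2].

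*Step 1: the map.* Consider the composite
$$\psi_M\colon\ \delta_*L=\pi_1^*L\otimes\delta_*\mathcal O_X\xrightarrow{1\otimes\eta_M}(L\otimes M)\boxtimes C\xrightarrow{\ \mathrm{ev}\ }\omega\boxtimes C.$$
The graph $\gamma=(u,1)\colon X\to\bar X\times_YX$ is closed. By Lemma 5.1, $\psi_M$ extends uniquely to a map $\gamma_*L\to\bar\omega\boxtimes C$. Push forward to the second factor and apply the trace. This gives
$$\phi_M\colon L\to f^*p_*\bar\omega\otimes C\to C,$$
natural in $M$. We show that $\phi_M$ is invertible.

*Step 2: flat base change.* Let $Y_1\to Y$ be flat, with $Y_1$ noetherian and affine, and let $g\colon X_1\to X$ be its base change. We have $X_1'=X\times_YX_1$, so adjunction gives
$$\operatorname{Hom}(\delta_*g^*T,g^*M\boxtimes N)\cong\operatorname{Hom}(\delta_*T,M\boxtimes g_*N)\cong\operatorname{Hom}(g^*T\otimes g^*C,N).$$
Since $g$ is quasi-affine, the objects $g^*T$ generate $\mathsf D(X_1)$. Thus the pullback of $(C,\eta_M)$ is a dual of $g^*M$. The complex $\bar\omega$ and its trace commute with flat base change [Li, §4.4], and so does $L$. Hence $g^*\phi_M=\phi_{g^*M}$.

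*Step 3: perfect twists.* Let $E$ be a perfect complex on $X$, with dual $E^\vee$. The bijection
$$\operatorname{Hom}(\delta_*T,(M\otimes E)\boxtimes N)\cong\operatorname{Hom}(\delta_*(T\otimes E^\vee),M\boxtimes N)$$
shows that $C\otimes E^\vee$ is a dual of $M\otimes E$. Its structure map is adjoint to $\eta_M\otimes\pi_2^*E^\vee$. Therefore $\psi_{M\otimes E}=\psi_M\otimes\pi_2^*E^\vee$. By the projection formula, $\phi_{M\otimes E}=\phi_M\otimes E^\vee$.

*Step 4: reduction to a point.* Suppose the cone of $\phi_M$ has a nonzero stalk at $x_0$, and put $y=f(x_0)$. Choose a transcendence basis of $k(x_0)$ over $k(y)$, say of size $r$. Let $K$ be the localization of $\mathcal O_{Y,y}[t_1,\dots,t_r]$ at the prime generated by $\mathfrak m_y$.

After base change to $Y=\operatorname{Spec}K$, there is a point $x$ over $x_0$, in the closed fibre, whose residue field is finite over that of $K$. It is closed in both $X$ and $\bar X$.

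Let $E$ be the Koszul complex on generators of the ideal of $x$ in an affine neighbourhood, extended by zero. By Step 2 and Nakayama's lemma, $\phi_M\otimes E^\vee$ is not invertible. By Step 3 we may replace $M$ by $M\otimes E$. So it suffices to prove that $\phi_M$ is invertible when $M$ is supported at $x$.

*Step 5: complexes supported at $x$.* Now $L$ and $C$ are supported at $x$ too. So it suffices to show that $\Gamma\phi_M$ is invertible, where $\Gamma$ denotes derived global sections. The $K$-complex $\Gamma M$ has finite length homology and finite flat dimension, so it is perfect. Write $(\Gamma M)^\vee$ for its $K$-dual.

By Lemma 5.1, evaluation extends uniquely to $u_*(L\otimes M)\to\bar\omega$. This gives a pairing
$$\Gamma L\otimes_K\Gamma M\to\Gamma(L\otimes M)\to\Gamma\bar\omega\to K.$$
The induced map $a\colon\Gamma L\to(\Gamma M)^\vee$ is the composite of excision and Grothendieck duality for $p$:
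$$\operatorname{RHom}_X(M,\omega)\simeq\operatorname{RHom}_{\bar X}(u_*M,\bar\omega)\simeq\operatorname{RHom}_K(\Gamma M,K).$$
So $a$ is invertible.

The image of $1$ under $\Gamma\eta_M$ is a class $c\in H_0(\Gamma M\otimes_K\Gamma C)$. It corresponds to a map $b\colon(\Gamma M)^\vee\to\Gamma C$. By uniqueness, the extension of $\psi_M$ factors through $u_*(L\otimes M)\boxtimes C$. Hence $\Gamma\phi_M$ is the composite
$$\Gamma L\xrightarrow{1\otimes c}\Gamma L\otimes_K\Gamma M\otimes_K\Gamma C\to\Gamma(L\otimes M)\otimes_K\Gamma C\to\Gamma C,$$
which is $ba$.

It remains to show that $b$ is invertible. Replacing $X$ by an affine neighbourhood $\operatorname{Spec}S$ of $x$ does not change $c$. For $G\in\mathsf D(K)$ we then have
$$\begin{aligned}\operatorname{Hom}_K(C,G)&\cong\operatorname{Hom}_S(C,\operatorname{RHom}_K(S,G))\\&\cong\operatorname{Hom}_{S^e}(S,M\otimes_K\operatorname{RHom}_K(S,G))\\&\cong\operatorname{Hom}_{S^e}(S,\operatorname{RHom}_K(S,M\otimes_KG))\\&\cong H_0(M\otimes_KG).\end{aligned}$$
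The first and last bijections are adjunctions. The second is (7). The third holds because $M$ is perfect over $K$.

The composite sends $h$ to $(1\otimes h)(c)$. Under the identification $H_0(M\otimes_KG)=\operatorname{Hom}_K(M^\vee,G)$, it is composition with $b$. By Yoneda's lemma, $b$ is invertible. ∎

## 6. Dualizing complexes and examples

**Proof of Corollary C.** Take the complete chart of Theorem 2.1. Let $\mathfrak q$ be a maximal ideal of $Q$, and use the notation (2). The map $P_{\mathfrak p}\to Q_{\mathfrak q}$ is flat with regular source and regular closed fibre. So $Q$ is regular.

The field $k$ is generated by $n$ elements over a residue field $k_0$ of $K$. As $k_0$ is perfect, $H_1(\mathbb L_{\ell/k_0})=0$. Hence $H_1(\mathbb L_{\ell/k})$ embeds in $\Omega_{k/k_0}\otimes_k\ell$, which has dimension at most $n$. By Lemma 2.2(a),
$$\dim Q_{\mathfrak q}=\dim P_{\mathfrak p}+\dim F\le\dim K+2n.$$
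Thus $Q$ is regular of finite dimension, and $D^\sigma=\Sigma^n\operatorname{RHom}_Q(S,Q)$ is a dualizing complex for $S$.

Since $K$ has finite global dimension, $S\in\mathsf P(\sigma)$. By Theorem A, $D^\sigma\in\mathsf P(\sigma)$ and $D^\sigma\star N\simeq\widehat N$. Uniqueness follows from the symmetry of $\star$, as in Theorem B(2). For a scheme, the unit $\omega_f$ is locally $D^\sigma$, so it is a dualizing complex. ∎

**Example 6.1 ($F$-finite rings).** By Gabber [Ga, Remark 13.6], a noetherian $F$-finite ring is a quotient of an $F$-finite regular ring $Q$. The complex $\mathbb L_{Q/\mathbb F_p}$ is the finitely generated module $\Omega_{Q/\mathbb F_p}$. So noetherian $F$-finite rings are differentially finite over $\mathbb F_p$. By the Jacobi–Zariski sequence, every map between them is differentially finite. Theorem B therefore applies to every morphism of noetherian $F$-finite schemes.

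**Example 6.2 (the completion is needed).** Let $K=\mathbb F_p$ and $S=\overline{\mathbb F}_p$. Then $\mathbb L_{S/K}=0$, so $D^\sigma=S$ and $S\star S=S$.

The ring $S^e$ is the countable ring of locally constant functions $\widehat{\mathbb Z}\to S$. The kernel of $S^e\to S$ is $\bigoplus_{m\ge1}S^e\varepsilon_m$, for an infinite sequence of nonzero orthogonal idempotents $\varepsilon_m$. Hence
$$\operatorname{Ext}^1_{S^e}(S,S^e)=\operatorname{coker}\Big(S^e\to\prod_mS^e\varepsilon_m\Big)$$
is uncountable. So the uncompleted formula (1) fails at $M=N=S$ for every choice of $D^\sigma$ with finitely generated homology modules.

**Example 6.3 (infinite flat dimension).** Let $(K,\mathfrak m)$ be a singular local ring and $S=K[z]/(\mathfrak mz,z^2)$. Then $\operatorname{fd}_KS=\infty$. The module $S/(z)=K$ lies in $\mathsf P(\sigma)$ and has full support. Theorem A(2) applies to it, although Theorem 1 of [AILN] does not.
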